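# ON THE FAILURE OF EXACT OPTIMALITY FOR THE MODIFIED SHIRYAYEV–ROBERTS PROCEDURE WITH AN ARBITRARY START

Claude

*Autonomous unpublished manuscript*

Mei [*Ann. Statist.* **34** (2006) 1570–1576] found an error in Yakir's proof that the modified Shiryayev–Roberts procedure is exactly optimal, and left the theorem itself undecided. This note decides it for every model with a continuously distributed likelihood ratio: at each threshold the theorem is false, unless the procedure degenerates into a Shewhart chart. Changing the initial distribution does not save it. For a shift in a normal mean no initial distribution is optimal at any threshold, and for any model with finite information numbers none is optimal at large thresholds. We also find the exact order of the loss.

**1. Introduction.** Pollak [6] started the Shiryayev–Roberts statistic from its quasi-stationary distribution and proved that the resulting procedure is asymptotically minimax. Yakir [11] asserted that it is exactly minimax for a slightly different measure of delay. Theorem 1 of Mei [3] shows that Yakir's formula for the limiting Bayes risk omits the covariance between the initial value and the stopping time. This invalidates the proof without refuting the assertion.

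Later work concerns Pollak's measure. Moustakides, Polunchenko and Tartakovsky [4] found numerically that a nonrandom start can beat the quasi-stationary one. Polunchenko and Tartakovsky [8] proved this for an exponential model with mean time to false alarm below 2.22, where a nonrandom start is exactly optimal. Nonrandom starts were studied asymptotically in [10]. Tajer [9] characterized the minimax value by a linear program and gave a Bernoulli example in which constant-threshold Shiryayev–Roberts rules do not attain it. These counterexamples concern particular models and restricted false alarm levels, and we know of none for Yakir's measure.

We prove the following for both measures.

- The covariance found by Mei, taken conditionally on not stopping at once, must vanish for an optimal procedure. This identifies all cases in which Yakir's assertion is true (Theorem 1).
- For the normal model, no threshold and no initial distribution give an optimal procedure (Theorem 2).
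- For general models and large thresholds, every initial distribution loses at least a fixed amount of mean time to false alarm (Theorem 3).
- For smooth models this order is sharp. A suitable nonrandom start has bounded loss, while the loss of the quasi-stationary start grows logarithmically (Theorem 4).

**2. Notation.** Under $\mathbf P_k$ the observations $X_1,X_2,\ldots$ are independent, with density $f_0$ before time $k$ and $f_1$ from time $k$ on. We write $\mathbf P,\mathbf E$ for $\mathbf P_\infty,\mathbf E_\infty$. Throughout, the two laws are mutually absolutely continuous and $\Lambda_n=f_1(X_n)/f_0(X_n)$ has no atoms. Put $L_0=1$, $L_n=\Lambda_1\cdots\Lambda_n$ and $W_n=\sum_{k=0}^nL_k^{-1}$.

The modified Shiryayev–Roberts procedure with initial distribution $\mu$ on $[0,\infty)$ is
$$N_A^\mu=\inf\{n\ge0:R_n\ge A\},\qquad R_n=(1+R_{n-1})\Lambda_n,\qquad R_0\sim\mu .$$
When $R_0=x$ we write $N_A^x$ and $R_n^x$, so that
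$$1+R_n^x=L_n(x+W_n).\tag{1}$$
We always assume
$$\mu[0,A)>0,\qquad \mathbf P\big(\Lambda_1<A/(1+A)\big)>0.\tag{2}$$
The second condition holds for all large $A$, and for all $A>0$ in the normal model.

For a possibly randomized stopping time $N\ge0$, let $s_n=\mathbf P(N>n)$, $s_{-1}=1$ and $d_n=\mathbf E_{n+1}(N-n)^+$. Fix $j\in\{0,1\}$ and define, with $0/0=0$,
$$\mathcal D(N)=\sup_{n\ge0}d_n/s_{n-j}.$$
For $j=1$ this is Yakir's measure $\sup_k\mathbf E_k(N-k+1\mid N\ge k-1)$. For $j=0$ it is Pollak's, which conditions on $N\ge k$. We call $N$ *optimal* if it minimizes $\mathcal D$ among all $N'$ with $\mathbf EN'\ge\mathbf EN$. Its *loss* is
$$\ell(N)=B(\mathcal D(N))-\mathbf EN,\qquad B(D)=\sup\{\mathbf EN':\mathcal D(N')\le D\}.$$
For $j=0$, $B$ is the frontier studied in [9].

The functions $\delta(x)=\mathbf E_1N_A^x$ and $\phi(x)=\mathbf EN_A^x$ are bounded, nonincreasing, right-continuous and zero on $[A,\infty)$. Since $R_n^0-n$ is a martingale, $\phi(0)\ge A$. Let $Kf(x)=\mathbf E[f(R_1^x);R_1^x<A]$, and write $\mu f=\int f\,d\mu$.

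A *quasi-stationary distribution* is a law $Q$ on $[0,A)$ with $QK=\lambda Q$ and $0<\lambda<1$. It has no atoms. One exists under (2), by Schauder's fixed point theorem. None exists if the second condition in (2) fails, because $A-R_n$ then contracts geometrically until stopping.

The procedure of Pollak and Yakir, denoted $N_A^*$, takes $R_0\sim Q$ if $j=0$. If $j=1$, it takes $R_0$ distributed as $(1+R)\Lambda$ under $\mathbf P$, with $R\sim Q$ independent of $\Lambda$. With $J=Q\delta$,
$$\mathcal D(N_A^*)=\lambda^jJ,\qquad \mathbf EN_A^*=\lambda^j/(1-\lambda)=Q\phi-j.$$

Finally, let $\Sigma_n=L_1+\cdots+L_n$ and $\chi(s)=\mathbf E\Lambda_1^s$, which is less than 1 for $0<s<1$. By time reversal, $(R_n^0,R_n^x)$ has the law of $(\Sigma_n,\Sigma_n+xL_n)$. Hence
$$\mathbf E(R_n^x)^s\le x^s\chi(s)^n+C_s,\qquad 0<s<1,\tag{3}$$
and $R_n$ converges in distribution to the stationary law $\pi$ of $\Sigma_\infty$. This law has no atoms and has all moments of order less than 1.

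Harris's inequality says that nonincreasing functions of independent variables are nonnegatively correlated. It gives $\mathbf P(R_n>y\mid N_A^Q>n)\le\mathbf P(R_n>y)$. So $Q$ is stochastically smaller than $\pi$ (cf. [7]), and $1-\lambda\le\pi[A,\infty)$. Except in the proof of Theorem 2, constants $C$ do not depend on $A$.

**3. Theoretical results.** We improve procedures by operations whose effect on every $d_n$ and $s_n$ can be computed.

LEMMA 1. *Let $\mathcal D(N)\le D<\infty$.*

(a) *Let $T$ be independent of everything else, with $\mathbf P(T>n)=t^{n+j}$ and $0<t<1$. Then $\mathcal D(N\wedge T)\le D-(1-t)(D-1+j)$. In particular, $N_A^\mu$ is not optimal if $\ell(N_A^\mu)>0$.*

(b) $\mathbf E(N-n\mid N\ge n)\le B(D)$.

(c) *If $d_0\le Ds_{-j}-\eta$ with $0\le\eta\le1$, then $B(D)\ge\mathbf EN+\eta$.*

PROOF. (a) Truncation replaces $s_n$ by $t^{n+j}s_n$, and $d_n$ by at most $t^{n+j}[s_n+t(d_n-s_n)]$. This gives the bound. By (2), $\mathcal D(N_A^\mu)>1-j$. For the last claim, truncate a rule with no larger delay and a larger mean, taking $t$ close to 1.

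(b) Simulate the first $n$ steps under $\mathbf P(\cdot\mid N>n-j)$ and then continue with the real data. The new rule has $d_k'=d_{n+k}/s_{n-j}$ and $s_k'=s_{n+k}/s_{n-j}$. Its delay is at most $D$, and its mean is at least $\mathbf E(N-n\mid N\ge n)$.

(c) Let $N'$ ignore $X_1$ and then run $N$. It has $d_0'=d_0+1$, $s_0'=1$, and $d_n'=d_{n-1}$, $s_n'=s_{n-1}$ for $n\ge1$. Use $N'$ with probability $\eta$ and $N$ otherwise. □

Our main tool is an exchange with a simulated path. Let $N=N_A^\mu$ and $D=\mathcal D(N)$. Fix $m\ge1$, and put $\omega=(R_0,\Lambda_1,\ldots,\Lambda_m)$ and $Y_n=L_m/L_n$. The statistician generates an independent $\omega'$ from the $\mathbf P$-law of $\omega$, and primes now refer to $\omega'$.

Let $H$ be a set of pairs $(\omega,\omega')$ on which $N\ge m$, $N'\ge m$ and $R_m<R_m'$. If $(\omega,\omega')$ or $(\omega',\omega)$ lies in $H$, replace $R_m$ by $R_m'$ with probability $\varepsilon$, before deciding whether to stop at time $m$.

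LEMMA 2. *The exchange leaves unchanged all $s_n$, and all $d_n$ with $n\ge m$. For $n<m$ it replaces $d_n$ by $d_n-\varepsilon G_n$, where*
$$G_n=\mathbf E\big[(Y_n-Y_n')\big(\delta(R_m)-\delta(R_m')\big);H\big].$$

PROOF. Under $\mathbf P$ the pair is exchangeable and the exchange event is symmetric. So the law of $R_m$ on $\{N\ge m\}$ is preserved, which proves the first claim. For $n<m$,
$$d_n=\sum_{i=n}^{m-1}\mathbf P_{n+1}(N>i)+\mathbf E[Y_n\delta(R_m);N\ge m].$$
Only the last term changes. Adding its changes on $H$ and on the mirror image of $H$ gives $-\varepsilon G_n$. □

We use two choices of $H$. The first is $m=1$ and
$$H_0=\{R_0<A,\ R_0'<A,\ \Lambda_1>\Lambda_1',\ R_1<R_1'\}.$$
Taking $\varepsilon=1$ and applying Lemma 1(c) gives
$$\ell(N)\ge\min(1,G_0).\tag{4}$$

For the second, call $a$ *regular* if the law of $\Lambda_1$ charges both $(a-\eta,a)$ and $(a,a+\eta)$ for every $\eta>0$. As there are no atoms, $\Lambda_1$ is almost surely regular. Let $i\ge1$, $m=i+1$ and $r<A$. Choose regular points $a<b<\tilde b<A/(1+A)$, with $\tilde b$ close to $b$, and consider
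$$\omega=(r,a,\ldots,a,\tilde b,a),\qquad \omega'=(r,a,\ldots,a,a,b).$$
Both paths stay below $A$, we have $Y_n/Y_n'=\tilde b/b>1$ for $n<i$, and
$$R_m'-R_m=b-a-(1+R_{i-1})a(\tilde b-b)>0.$$
Let $H_i$ be a small neighborhood of this pair. Then $G_n\ge0$ for $n<i$, so Lemmas 2 and 1(c) give
$$\ell(N)\ge\min(1,\varepsilon G_0)\quad\text{whenever }0<\varepsilon\le1\text{ and }\varepsilon|G_i|\le Ds_{i-j}-d_i.\tag{5}$$
The same $H_i$ serves for all larger thresholds.

The next lemma is the Bayes inequality behind [3] and [8, Lemma 1]. We include a direct proof.

LEMMA 3. *Let $V(x)=\int_x^\infty\delta(t)\,dt$. There is $c=c(A)\ge1$ such that, for all $x\ge0$ and all $N$,*
$$c\,\mathbf EN\le V(x)+xd_0+\sum_{n\ge0}d_n,\tag{6}$$
*with equality for $N=N_A^x$. Consequently, if $\mathcal D(N)\le D<c$, then*
$$(c-D)\mathbf EN\le V(x)+(x+j)D.\tag{7}$$

PROOF. The function $F(x)=\mathbf EV(R_1^x)-1-x$ has derivative $-1-\mathbf E_1\delta(R_1^x)$. This is negative, and it equals $-\delta(x)$ for $x<A$. With $c=-F(A)$ we therefore have $V\ge c+F$, with equality on $[0,A]$. At $x=0$ this shows $c\ge1$.

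Optional stopping gives $c\,\mathbf EN\le V(x)+\mathbf E\sum_{i<N}(1+R_i^x)$, with equality for $N_A^x$. By (1) and the identity $\mathbf E[L_i/L_n;N>i]=\mathbf P_{n+1}(N>i)$ for $n\le i$, this is (6). For (7), apply (6) to $N\wedge k$, whose delay is at most $D$, and let $k\to\infty$. □

THEOREM 1. (a) *If $N_A^\mu$ is optimal, then $R_0$ and $N_A^\mu$ are uncorrelated under $\mathbf P_1(\cdot\mid R_0<A)$.*

(b) *$N_A^*$ is optimal if and only if $N_A^Q=\inf\{n\ge1:\Lambda_n\ge t\}$ almost surely, for some $t$. In particular, it is never optimal when the support of $\Lambda_1$ is an interval.*

(c) *Suppose that the support is an interval and $N_A^\mu$ is optimal. Then the restriction of $\mu$ to $[0,A)$ is concentrated at one point, and $d_n=\mathcal D(N_A^\mu)s_{n-j}$ for every $n\ge0$.*

PROOF. (a) By (4), $G_0=0$. Thus for $\mu\times\mu$-almost all pairs $x<x'<A$,
$$\delta((1+x)\Lambda_1)\le\delta((1+x')\Lambda_1')\quad\text{almost surely on }\{\Lambda_1>\Lambda_1'\}.$$
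Let $\Lambda_1$ decrease to the regular point $\Lambda_1'$. By right-continuity, $\delta(R_1^x)\le\delta(R_1^{x'})$ almost surely. Hence $\delta(x)\le\delta(x')$, and monotonicity forces equality. So $\delta(R_0)=\mathbf E_1(N_A^\mu\mid R_0)$ is constant on $\{R_0<A\}$.

(b) If $N_A^*$ is optimal, then $\delta$ is $Q$-almost everywhere constant. Since $N_A^x$ is pathwise monotone in $x$, the events $\{(1+x)\Lambda_1\ge A\}$ agree up to null sets for $Q$-almost all $x$. They therefore agree with one event $\{\Lambda_1\ge t\}$, and quasi-stationarity gives the stated form of $N_A^Q$. As $Q$ is not a point mass and $0<\lambda<1$, the support of $\Lambda_1$ has a gap.

Conversely, let $N_A^Q$ have that form. Lowering $A$ to the right endpoint of the support of $Q$ does not change the procedure, so assume that $A$ is this endpoint. Since $\delta$ is monotone and equals $J$ almost everywhere with respect to $Q$, we have $V(x)+x\delta(x)=AJ$ for $Q$-almost all $x$. Integrating the equality in (6) gives $c-J=(1-\lambda)AJ$. Now (7) with $x=A$ yields
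$$\mathcal D(N)\ge\frac{c\,\mathbf EN}{\mathbf EN+j+A}.$$
The right side increases with $\mathbf EN$ and equals $\lambda^jJ$ at $\mathbf EN=\lambda^j/(1-\lambda)$. So $N_A^*$ is optimal.

(c) We first show that $\delta$ is strictly decreasing on $[0,A)$. The interior of the support contains $[A/(1+A),b]$ for some $b>1$. Given $x<x'<A$, feed in the value $b$ up to the last $n\ge0$ with $R_n^{x'}<A$, and then a value slightly above $A/(1+R_n^{x'})$. This stops $N_A^{x'}$ but not $N_A^x$, and so do all nearby sequences. Hence $\delta(x')<\delta(x)$.

The proof of (a) now shows that $\mu$ has a single support point $r$ in $[0,A)$. The equality for $n=0$ follows from Lemma 1(c). For $n=i\ge1$ it follows from (5), because $G_0>0$ for $H_i$. □

Part (c) leaves the possibility of an equalizer rule with a nonrandom start, which is what occurs in [8]. For the normal model this possibility can be excluded at every threshold.

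THEOREM 2. *Let $f_0$ and $f_1$ be the $N(0,1)$ and $N(\sigma,1)$ densities, $\sigma\ne0$. Then $N_A^\mu$ is not optimal for any $A>0$ and any $\mu$ with $\mu[0,A)>0$.*

PROOF. Suppose that it is optimal, with delay $D$. By Theorem 1(c) there is $r<A$ such that $f=K^j\delta-D$ satisfies
$$K^nf(r)=0\qquad\text{for all }n\ge0.\tag{8}$$
Here $r>0$: the function $f$ is strictly decreasing, so $f(0)=0$ would give $Kf(0)<0$.

The lognormal density of $R_1^x$ has the form
$$k(x,y)=a(x)b(y)(1+x)^{\sigma^{-2}\log y},\qquad y>0,$$
with $a,b$ positive and smooth. With $k(x,0)=0$, it is continuous on $[0,A]^2$. The $\mathbf P_1$-law of $\Lambda_1$ is the $\mathbf P$-law of $e^{\sigma^2}\Lambda_1$. Hence $f(x)=\int_0^\infty k(x,y)w(y)\,dy$, where
$$w(y)=\delta(y)-D\quad(j=1),\qquad w(y)=1+\delta(e^{\sigma^2}y)-D\quad(j=0).$$
This extends $f$ continuously to $[0,A]$. The function $w$ is bounded, and it is smooth near 0 because $\delta(x)=1+\mathbf E_1\delta(R_1^x)$ is smooth on $[0,A)$. On $[A,\infty)$ it equals the nonzero constant $1-j-D$.

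Like the kernel $e^{ut}$, the kernel $k$ is strictly totally positive on $(0,A)^2$. For such continuous kernels the Kellogg–Gantmacher theorem (see [5]) states the following.

- On $C[0,A]$, the operator $K$ has positive, algebraically simple eigenvalues $\lambda_0>\lambda_1>\cdots$, which tend to 0.
- Its eigenfunctions $e_i$ and $e_{i+1}$ have no common zero in $(0,A)$.
- The eigenfunction $q_i$ of the transposed kernel has exactly $i$ zeros $y_1,\ldots,y_i$ in $(0,A)$, and changes sign at each.

By (8), $(z-K)^{-1}f(r)$ vanishes on the whole resolvent set. Taking residues gives
$$e_i(r)\int_0^Aq_if\,dx=0\qquad\text{for all }i.\tag{9}$$
We show that the integral is nonzero for all large $i$. Then $e_i(r)=e_{i+1}(r)=0$, a contradiction.

Extend $q_i$ to all $y>0$ by
$$\lambda_iq_i(y)=\int_0^Aq_i(x)k(x,y)\,dx.\tag{10}$$
Put $u=\sigma^{-2}\log(1+x)$ and $t=\log y$. Then $q_i(y)/b(y)$ is a Laplace transform $\hat v(t)=\int_0^Ue^{tu}v(u)\,du$, where $v$ has $i$ sign changes.

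We now use the classical argument for Laguerre's rule of signs. If $\hat v(t_1)=0$, then
$$v_1(u)=-e^{-t_1u}\int_0^ue^{t_1s}v(s)\,ds$$
vanishes at 0 and at $U$. By Rolle's theorem it has fewer sign changes than $v$, and integration by parts gives $\hat v(t)=(t-t_1)\hat v_1(t)$. Removing all $i$ zeros in this way, we obtain
$$q_i(y)=\prod_{l=1}^i\log(y/y_l)\int_0^AM_i(x)k(x,y)\,dx,\tag{11}$$
with $M_i$ of constant sign. Normalize $q_i$ so that $M_i\ge0$ and $\int_A^\infty q_i\,dy=1$.

Let $y=Ae^{\pm s}$ with $s\ge0$, and let $Ae^s\le z\le Ae^{s+1}$. Since $y_l<A$, we have $|\log(y/y_l)|\le\log(z/y_l)$. Also $k(x,y)\le Ce^{Cs}k(x,z)$ for $x\le A$, because the terms in $s^2$ cancel from the exponents. By (11), $|q_i(y)|\le Ce^{Cs}q_i(z)$. Averaging over $z$ gives a constant $C$ and an integer $m$, both independent of $i$, with
$$|q_i(y)|\le C(y^m+y^{-m}),\qquad y>0.\tag{12}$$

For fixed $y$, (12) shows that the left side of (10) tends to 0 as $i\to\infty$. Taking $y=e^{l\sigma^2}$ for $l=0,1,\ldots$, we conclude that $\int_0^Aq_i\,a\,p\,dx\to0$ for every polynomial $p$.

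By Taylor's formula, $w/a=p_0+x^m\psi$ on $[0,A]$, with $p_0$ a polynomial and $\psi$ bounded. The functions $x^mq_i\,a$ are uniformly bounded on $[0,A]$ by (12). Approximating $\psi$ in $L^1$ by polynomials therefore gives $\int_0^Aq_iw\,dx\to0$. Finally, by (10),
$$\lambda_i^{-1}\int_0^Aq_if\,dx=\int_0^\infty q_iw\,dy\longrightarrow1-j-D\ne0,$$
as required. □

We return to general models, and assume for the rest of this section that
$$I=\mathbf E_1\log\Lambda_1<\infty,\qquad \mathbf E|\log\Lambda_1|<\infty.\tag{13}$$
Under $\mathbf P_1$, the limit $W=\lim W_n$ is nondegenerate. It has all moments of order less than 1, since $\mathbf E_1\Lambda_1^{-s}=\chi(1-s)$. Put
$$g(x)=\mathbf E_1\log(x+W),\qquad g_n(x)=\mathbf Eg(R_n^x).$$
The function $g$ appears in the delay expansions of [10]. We need only differences of delays, for which a first moment suffices.

LEMMA 4. *Let $0\le x\le y$ and $v=\log[(1+y)/(1+x)]$.*

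(a) *$\delta(x)-\delta(y)\le C(1+v)$, and $\delta(0)\sim(\log A)/I$ as $A\to\infty$.*

(b) *$\delta(x)-\delta(y)-[g(y)-g(x)]/I\to0$ as $A\to\infty$, uniformly for $y\le\sqrt A$ and bounded $v$.*

PROOF. Work under $\mathbf P_1$, and let $\tau_k(t)=\inf\{n>k:\log L_n\ge t\}$. By (1), $1+R^x_n\ge e^{-v}(1+A)$ at $n=N_A^y$. Hence $N_A^x-N_A^y$ is stochastically smaller than $\tau_0(v)$, whose mean is at most $C(1+v)$. Also $N_A^0\le\tau_0(\log(1+A))$, and $N_A^0/\log A\to1/I$ almost surely. Fatou's lemma and the elementary renewal theorem complete (a).

For (b), fix $k$ and $\varepsilon>0$, and put $t_x=\log[(1+A)/(x+W_k)]$. On the event $\{W\le e^\varepsilon W_k,\ N_A^y>k\}$,
$$\tau_k(t_x-\varepsilon)\le N_A^x\le\tau_k(t_x),$$
and likewise for $y$. The probability of this event tends to 1 uniformly as $A\to\infty$ and then $k\to\infty$. Its complement contributes negligibly, since $N_A^x-N_A^y$ and $\tau_k(t_x)-\tau_k(t_y)$ are both stochastically smaller than $\tau_0(v)$.

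Blackwell's theorem for the ladder heights gives $\mathbf E_1[\tau_0(t+u)-\tau_0(t)]\to u/I$ as $t\to\infty$, locally uniformly in $u$. Apply it conditionally on $X_1,\ldots,X_k$. In the iterated limit, $\delta(x)-\delta(y)$ is then within $2\varepsilon/I$ of $\mathbf E_1(t_x-t_y)/I$. Finally, $\mathbf E_1(t_x-t_y)$ differs from $g(y)-g(x)$ by at most $\mathbf E_1\log(W/W_k)$, which tends to 0. □

LEMMA 5. *For no $r\ge0$ is the sequence $g_0(r),g_1(r),\ldots$ constant.*

PROOF. Differentiation and a change of measure give
$$g_n'(x)=\mathbf E_1g'(R_n^x)=\mathbf E_1\frac{L_n^{-1}}{x+W},\qquad \sum_{n\ge0}g_n'(x)=\mathbf E_1\frac W{x+W}=1-xg'(x).\tag{14}$$
Let $\Delta(x)=\mathbb 1(x<r)-\pi(x,\infty)$. By stationarity, $g_n(r)-\pi g=\int_0^\infty\Delta g_n'\,dx$. These integrals are absolutely summable, because both $\pi(x,\infty)$ and $\mathbf E_1[W/(x+W)]$ are $O(x^{-2/3})$.

If $g_n(r)$ is constant, all the integrals therefore vanish. Put $q(x)=1/g'(x)-x$. The term $n=0$ and the sum over $n$ together give
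$$\int_0^\infty\Delta(x)\,[q(x)-q(r)]\,g'(x)\,dx=0.$$
But
$$q'(x)=\frac{\mathbf E_1(x+W)^{-2}}{[\mathbf E_1(x+W)^{-1}]^2}-1>0,$$
while $\Delta\ge0$ below $r$, $\Delta\le0$ above $r$, and $\Delta$ is not almost everywhere zero. So the integral is negative, a contradiction. □

THEOREM 3. *Under (13) there are $\kappa>0$ and $A_0$ such that $\ell(N_A^\mu)\ge\kappa$ for all $A\ge A_0$ and all $\mu$ with $\mu[0,A)>0$. In particular, none of these procedures is optimal.*

PROOF. Otherwise there is a sequence $A\to\infty$, with laws $\mu_A$, along which the loss of $N=N_A^{\mu_A}$ tends to 0. Let $D=\mathcal D(N)$, so that $D\le\delta(0)=O(\log A)$.

We first show that early alarms are rare. Lemma 1(b) and Harris's inequality give
$$B(D)\ge\mathbf E[\phi(R_n)\mid N\ge n]\ge\mathbf E\phi(R_n).$$
Letting $n\to\infty$, we get $\mathbf EN\ge\pi\phi-o(1)$.

Choose $b>1$ with $p=\mathbf P(\Lambda_1>b)>0$, and let $x=b^k$. By requiring $\Lambda_{n+1},\ldots,\Lambda_{n+k}>b$ we see that
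$$\begin{aligned}\mathbf P(N_A^x<N_A^0)&\le\sum_n\mathbf P(\Sigma_n<A\le\Sigma_n+xL_n)\\&\le p^{-k}\sum_n\mathbf P(\Sigma_n<A\le\Sigma_{n+k})\le kp^{-k}\pi[A,\infty).\end{aligned}$$
Moreover, $\pi\phi\ge\pi[0,x]\,\phi(0)\,[1-\mathbf P(N_A^x<N_A^0)]$. Taking $k$ to be a small multiple of $\log A$ gives $\pi\phi\ge\phi(0)(1-CA^{-\eta})$ for some $\eta>0$.

Since $\mathbf EN\le n+s_n\phi(0)$ and $\phi(0)\ge A$, it follows that $1-s_n\le CA^{-\eta}+(n+1)/A$. Thus $d_n/s_{n-j}=\mathbf E\delta(R_n)+o(1)$ for $n=O(\log A)$. By Lemma 1(c), $Ds_{-j}-d_0\to0$. Therefore, for $n=O(\log A)$,
$$0\le Ds_{n-j}-d_n=\mathbf E[\delta(R_0)-\delta(R_n)]+o(1).\tag{15}$$

Next we show that $\mu_A$ concentrates at a point. Take $n$ in (15) to be a large multiple of $\log A$. By (3) and Lemma 4(a),
$$\mathbf E[\delta(0)-\delta(R_0)]\le\mathbf E[\delta(0)-\delta(R_n^A)]+o(1)\le C.$$
As $g$ is unbounded, Lemma 4(b) shows that the laws $\mu_A$ are tight. Pass to a weakly convergent subsequence.

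Suppose the limit has two support points $x<x'$. Choose regular $a<b$ with $(1+x)b<(1+x')a$. A small neighborhood of the pair $((x,b),(x',a))$ lies in $H_0$, and its probability is bounded away from 0. Since $g$ is strictly increasing, Lemma 4(b) bounds $G_0$ away from 0. This contradicts (4), so the limit is a point mass, say at $r$.

For fixed $n$ we have $L_n\le(1+R_n)/(1+R_0)\le1+R_n^0$. By (13), Lemma 4 and dominated convergence, the right side of (15) tends to $[g_n(r)-g_0(r)]/I$. These limits are nonnegative, and by Lemma 5 one of them, say for $n=i\ge1$, is positive.

For the set $H_i$ built at $r$, Lemma 4 shows that $G_i$ is bounded and $G_0$ is bounded away from 0. So (5) applies with a fixed $\varepsilon>0$, and the loss does not tend to 0. □

To show that Theorem 3 has the right order, assume in addition:

(S) *The densities $p_0(z)$ and $p_1(z)=e^zp_0(z)$ of $\log\Lambda_1$ under $\mathbf P$ and $\mathbf P_1$ exist and have bounded variation.*

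This covers a change in a normal mean or in an exponential rate. Let $\beta\in(0,1)$ minimize $\chi$, and put
$$\rho=\chi(\beta),\qquad b_n=\rho^n(n+1)^{-3/2},\qquad \|f\|=\sup_{x<A}|f(x)|(1+x)^{-\beta}.$$
Part (a) of the next lemma is familiar from branching processes in a random environment [2]. Part (c) is an estimate of Doeblin–Fortet type.

LEMMA 6. *Assume (13) and (S).*

(a) *For $\beta<\theta<1$ we have $\mathbf EW_n^{-\theta}\le Cb_n$. There are $M$ and $c_1>0$ such that $\mathbf P(W_n\le M)\ge c_1b_n$ for all $n$.*

(b) *For $F=\delta$ or $F=K\delta$, and $x\le y<A$, we have $0\le F(x)-F(y)\le C\log[(1+y)/(1+x)]$.*

(c) *Let $\rho_1>\rho$. For all large $A$, all $n$, and all bounded $f$ with $Qf=0$, we have $\|K^nf\|\le C\rho_1^n\|f\|$.*

PROOF. (a) Tilting by $\Lambda^\beta/\rho$ makes $\log L_n$ a centered random walk with finite variance and bounded density. The local limit theorem then shows that $\mathbf E\min(1,L_n)^\theta$ is of exact order $\rho^nn^{-1/2}$ for $\beta<\theta\le1$. Spitzer's identity reads
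$$\sum_{n\ge0}t^n\,\mathbf E\min_{0\le k\le n}L_k^\theta=\exp\sum_{n\ge1}\frac{t^n}n\,\mathbf E\min(1,L_n)^\theta.$$
If a nonnegative sequence is at most $Cn^{-3/2}$ and has sum $S$, its $k$-fold convolution is at most $Ck^{5/2}S^{k-1}n^{-3/2}$. Expanding the exponential and using $W_n^{-1}\le\min_{k\le n}L_k$ proves the upper bound.

For $0\le i<n$, a cyclic shift of $\Lambda_1,\ldots,\Lambda_n$ by $i$ places turns $W_{n-1}$ into at most $L_iW_{n-1}/\min(1,L_n)$. Summing the reciprocals over $i$ gives $n\mathbf EW_{n-1}^{-1}\ge\mathbf E\min(1,L_n)$. The second claim now follows from
$$\mathbf P(W_n\le M)\ge\mathbf EW_n^{-1}-M^{\theta-1}\mathbf EW_n^{-\theta}.$$

(b) By Lemma 4(a) we may suppose that $v=\log[(1+y)/(1+x)]\le1$. The event $N_A^y<N_A^x$ requires $R^y$ to stop in $[A,Ae^v)$, and the mean remaining time is then bounded.

Under $\mathbf P_1$, the mean number of visits of $\log(1+R_n^y)$ to any unit interval is at most $\sum_n\mathbf P_1(L_n\le e)<\infty$. Also $\sum_{l\in\mathbb Z}\sup_{[l,l+2]}p_1<\infty$. Hence that event has probability at most $Cv$, which proves the claim for $\delta$. The claim for $K\delta$ follows, since $\mathbf P(R_1^x<A\le R_1^y)\le Cv$.

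(c) Let $\|f\|=1$, and put $f=0$ on $[A,\infty)$. By (S), $\int(1+e^z)\,|dp_0(z)|<\infty$. Writing $\mathbf Ef(R_1^x)=\int f(e^z)p_0(z-\log(1+x))\,dz$, we get
$$|\mathbf Ef(R_1^x)-\mathbf Ef(R_1^y)|\le C|(1+x)^\beta-(1+y)^\beta|\le C|x-y|^\beta.$$
Therefore $|\mathbf Ef(R_k^x)-\mathbf Ef(R_k^y)|\le C\rho^k|x-y|^\beta$ for $k\ge1$.

Fix $k$. The difference between $K^kf(x)$ and $\mathbf Ef(R_k^x)$ is at most $e_A(x)=\mathbf E[(1+R_k^x)^\beta;N_A^x\le k]$. This bound increases in $x$ and tends to 0 as $A\to\infty$, and $Qe_A\le\pi e_A\to0$. Since $QK^kf=0$, on any bounded range of $x$ we have
$$|K^kf(x)|\le C\rho^k(1+x)^\beta+o(1).$$
For $x$ beyond a bound depending only on $k$, (3) gives $|K^kf(x)|\le2\rho^k(1+x)^\beta$. So $\|K^kf\|\le C_0\rho^k$ for large $A$, with $C_0$ independent of $k$. Choose $k$ with $C_0\rho^k\le\rho_1^k$ and iterate. □

LEMMA 7. *Assume (13) and (S). For every sufficiently large fixed $r$, we have $\mathcal D(N_A^r)\le\lambda^jJ+O(A^{-3})$ as $A\to\infty$.*

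PROOF. Let $f=K^j\delta-\lambda^jJ$. Then $Qf=0$, $\|f\|\le C$ by Lemma 6(b), and
$$d_{n+j}/s_n=\lambda^jJ+K^nf(r)/s_n.$$
Harris's inequality and (3) give $s_n\ge(1-CA^{-1/2})^n$. By Lemma 6(c) there is $a>0$, independent of $r$, such that the last term is $O(A^{-3})$ for $n\ge a\log A$.

Now let $n\le a\log A$. Since $\chi'(\beta)=0$, we can choose $\theta\in(\beta,1)$ with $a\log[\chi(\theta)/\rho]<(\theta-\beta)/4$. Then, uniformly in these $n$,
$$(n+1)\chi(\theta)^nA^{-(\theta-\beta)/3}=o(b_n).\tag{16}$$
For $y<A$ put $h_n(y)=K^nf(0)-K^nf(y)$, so that $K^nf(r)=Qh_n-h_n(r)$. Running both chains on the same data gives
$$h_n(y)=\mathbf E[f(R_n^0)-f(R_n^y);N_A^y>n]+\sum_{k=1}^n\mathbf E[K^{n-k}f(R_k^0);N_A^y=k<N_A^0].\tag{17}$$

As $e^{\theta z}p_0(z)$ is bounded, conditioning on the first $k-1$ observations gives
$$\mathbf P(R_k^0<A\le R_k^y)\le C(y/A)^\theta\chi(\theta)^k.$$
By Lemma 6(c) with $\rho_1=\chi(\theta)$, and by (16), the sum in (17) is $y^\theta o(b_n)$, uniformly in $y$.

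By (1) and Lemma 6(b), the integrand in the first term of (17) lies between 0 and $C\log(1+y/W_n)\le Cy^\theta W_n^{-\theta}$. Since $Q$ is stochastically smaller than $\pi$, Lemma 6(a) gives $Qh_n\le C_1b_n$, with $C_1$ independent of $r$.

For a lower bound at $y=r$, restrict the first term to $\{W_n\le M\}$. On this event $L_n\ge1/M$, and $R_k^r>A^{1/3}$ with $k\le n$ implies $L_k>A^{1/3}/(r+M)$. By Markov's inequality for $L_n^\beta L_k^{\theta-\beta}$ and (16), the part of the event where this happens for some $k$ has probability $o(b_n)$.

On the rest of the event we apply Lemma 4(b), after averaging over one more observation if $j=1$. Together with $g_j'(x)\ge g_j'(0)/(1+x)$, which follows from (14), it gives
$$f(R_n^0)-f(R_n^r)\ge I^{-1}g_j'(0)\log(1+r/M)-o(1).$$
By Lemma 6(a), a large fixed $r$ therefore makes $h_n(r)\ge(C_1+1)b_n$ for large $A$. Thus $K^nf(r)\le-b_n$.

It remains to bound $d_0$ when $j=1$. The case $j=n=0$ gives $\delta(r)\le J-1$. This is below $\lambda J$ for large $A$, because $(1-\lambda)J\le\pi[A,\infty)\delta(0)\to0$. □

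THEOREM 4. *Assume (13) and (S). For every sufficiently large fixed $r$, as $A\to\infty$,*
$$\ell(N_A^r)=O(1),\qquad\text{whereas}\qquad \ell(N_A^*)\sim\frac{\log A}{I}.$$
*In particular, $\inf_\mu\ell(N_A^\mu)$ stays between two positive constants.*

PROOF. The equality in (6) can be written
$$(c-J)\phi(x)=V(x)+x\delta(x)+\sum_nK^n(\delta-J)(x),\qquad x<A.$$
The sum is $O((1+x)^\beta)$ by Lemma 6(c). In particular $(c-J)\phi(0)=V(0)+O(1)$, which is $O(A)$ by Lemma 4(a). Put $\psi(x)=\phi(0)-\phi(x)$, and let $h_n$ be as in (17) with $f=\delta-J$. Then
$$(c-J)\psi(x)=\int_0^xt\,|d\delta(t)|+\sum_nh_n(x),\qquad x<A.\tag{18}$$

For fixed $x$ and $n$, Lemma 4 gives $h_n(x)\to[g_n(x)-g_n(0)]/I$. By (14), the right side of (18) therefore tends to $x/I$. Also $|(c-J)\psi(x)|\le C(1+x)$ for all $x\ge0$, and $\mathbf E\psi(\Lambda_1)=1$. Dominated convergence yields $c-J\to1/I$. Hence $\psi(r)\to r$ and $\phi(0)=O(A)$.

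Let $D=\lambda^jJ+O(A^{-3})$. Since $(1-\lambda)\phi(0)\ge(1-\lambda)Q\phi=1$, inequality (7) with $x=0$ gives
$$(c-D)B(D)\le(c-J)\phi(0)+jD+O(1)\le(c-D)\phi(0)+O(1).$$
So $B(D)\le\phi(0)+O(1)$, and Lemma 7 gives $\ell(N_A^r)=O(1)$.

Next, truncate $N_A^r$ as in Lemma 1(a), with $1-t=O(A^{-3})$ chosen to bring its delay down to at most $\lambda^jJ$. Its mean falls by at most $(1-t)\sum_n(n+1)s_n$, which is $O(A^{-1})$ by Lemma 1(b). Thus $B(\lambda^jJ)=\phi(0)+O(1)$. By (18),
$$\ell(N_A^*)=Q\psi+O(1)=(I+o(1))\int_{[0,A)}t\,Q(t,A)\,|d\delta(t)|+O(1).\tag{19}$$

The law $\pi$ solves $R\overset{d}{=}\Lambda R+\Lambda$, where $\log\Lambda$ is nonarithmetic, $\mathbf E\Lambda=1$ and $\mathbf E\Lambda\log\Lambda=I$. The Kesten–Goldie theorem [1, Theorem 4.1] gives $t\,\pi(t,\infty)\to\mathbf E\Lambda/\mathbf E\Lambda\log\Lambda=1/I$. Moreover,
$$\pi(t,\infty)\ge Q(t,A)\ge\mathbf P(\Sigma_n>t)-n(1-\lambda)\ge\pi(t+1,\infty)-C\rho^n-Cn/A.$$
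Take $n$ to be a large multiple of $\log A$. Then $tQ(t,A)$ is bounded, and it tends to $1/I$ when $t\to\infty$ with $t\le A^{1-\varepsilon}$.

By Lemma 4(a), the measure $|d\delta|$ on $[0,A)$ has total mass asymptotic to $(\log A)/I$. It has bounded mass on bounded intervals, and mass at most $C(1+\varepsilon\log A)$ above $A^{1-\varepsilon}$. As $\varepsilon$ is arbitrary, the integral in (19) is asymptotic to $(\log A)/I^2$. □

Theorem 4 also proves the numerical finding of [4] when false alarms are rare. Suppose that $N_{A'}^r$, with $r$ as in the theorem, and $N_A^*$ have the same sufficiently large mean. Then $B(\mathcal D(N_{A'}^r))<B(\mathcal D(N_A^*))$. Since $B$ is nondecreasing and $N_A^*$ is an equalizer, $N_{A'}^r$ has strictly smaller conditional delay at every change time.

**4. Numerical examples.** In the example simulated in [3], Yakir's theorem can be refuted by an exact calculation. Let $j=1$, let $f_0$ and $f_1$ be exponential with rates 1 and 2, and let $0<A<2$. From [8], $Q$ is uniform on $[0,A)$, $\lambda=\frac12\log(1+A)$, and
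$$\delta(x)=1+\frac{\alpha}{(1+x)^2},\qquad J=1+\frac\alpha{1+A},\qquad \alpha=\frac{A^2/2}{A/(1+A)+2-2\lambda}.$$

Put $r=A/(2\lambda)-1$. Let $R_0=r$ with probability $p=\lambda J/\delta(r)$, and $R_0=A$ otherwise. Given survival, $R_1$ is uniform on $[0,A)$. Hence $s_n=p\lambda^n$ and $d_n=\lambda Js_{n-1}$ for all $n\ge0$.

This procedure has the same delay as $N_A^*$, and its mean time to false alarm is $J/\delta(r)$ times as large. The factor exceeds 1 because $\log(1+A)<A/\sqrt{1+A}$. Table 1 gives some values. The delays agree with the Monte Carlo estimates 0.5799, 0.6589 and 0.7417 in [3].

TABLE 1
*Mean time to false alarm at equal delay*

| $A$ | Common delay | Yakir's start | Two-point start |
|---|---|---|---|
| 1.5 | 0.581 | 0.846 | 0.858 |
| 1.7 | 0.659 | 0.987 | 1.006 |
| 1.9 | 0.741 | 1.138 | 1.168 |

The restriction to large thresholds in Theorem 3 cannot be dropped, and $A_0$ must depend on the model. Given $A$, choose a model in which $\Lambda_1$ takes values on both sides of $[A/(1+A),A]$ but not inside it. Then $N_A^Q$ is a Shewhart chart, and $N_A^*$ is optimal by Theorem 1(b). For $j=0$, the nonrandom start in [8] is another exception. Theorem 2 shows that the normal model has no exceptional thresholds. For other models we have shown only that they form a bounded set.
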